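\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A Resampling Approach to Limiting Spectral Distributions of Wigner-type Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Wigner-type matrix; graphon; homomorphism density; Lindeberg's condition; resampling}

\begin{abstract}
We give a short proof of Zhu's theorem that the empirical spectral distribution of a Wigner-type matrix converges almost surely, with moments given by sums over trees, whenever the tree densities of its variance profile converge. The hypotheses are the original ones: bounded variances and Lindeberg's condition. Replacing one entry by an independent copy shows that the expected diagonal of the resolvent nearly satisfies the recursion for rooted planar trees, and one subtraction compares it with the generating function of those trees. The proof needs no truncation, enumeration of walks, Schur complement or Gaussian comparison. We also recover the quadratic vector equation for the limit.
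\end{abstract}

\maketitle

\section{Introduction}

\subsection{Wigner-type Matrices and Graphons}

The semicircle law \cite{Wigner} describes the eigenvalues of a large Hermitian matrix whose entries are independent, centered and of equal variance. When the variances depend on the position, other limits appear, and there may be no limit at all. Zhu \cite[Theorem 3.2]{Zhu} gave a general criterion by viewing the matrix of variances as a graphon $W_n$. If the homomorphism density of every tree in $W_n$ converges, then the empirical spectral distribution converges almost surely, and the even moments of the limit are sums of the limiting densities. The profile itself need not converge, and the entries need no moments beyond the second. The theorem applies to sparse inhomogeneous random graphs, block models and Gram matrices \cite{Zhu}; see \cite{CL,MR} for later uses.

\subsection{Earlier Approaches}

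The proof in \cite{Zhu} uses the moment method. The entries are first truncated and recentered, a step for which the reader is referred to \cite{BS}. Closed walks are then classified to compute the expected moments, and quadruples of closed walks are counted to obtain almost sure convergence. Chin's proof of a general semicircle law \cite{Chin} replaces the last step by a concentration inequality and keeps the other two.

The resolvent method instead derives an approximate self-consistent equation and proves that the equation is stable. Under Lindeberg-type conditions it goes back to Pastur \cite{Pastur} and, for general variances, to Girko \cite{Girko94,Girko01}, who also allows nonzero means and bounds only the row sums of the variances. There are three usual ways to reach the equation. The first is the Schur complement formula, which calls for a law of large numbers for quadratic forms and a comparison of the resolvent with the resolvents of minors. The second is the cumulant expansion of Khorunzhy, Khoruzhenko and Pastur \cite{KKP}. Its usual remainder involves at least third moments, so under Lindeberg's condition it is preceded by truncation. The third is comparison with a Gaussian matrix \cite{Chatterjee,GNT}, after which the Gaussian case still has to be solved.

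\subsection{Contributions of this Paper}

We prove Zhu's theorem, at full strength, from three short lemmas. The outline is that of the resolvent method, and the closest predecessors are \cite{Girko94} and \cite{KKP}. The simplification lies in Lemma \ref{resample}, where we replace one entry by an independent copy and expand the new resolvent around the \emph{original} one. The copy is independent of the whole original matrix. Its variance therefore factors out exactly, and the factor left behind is already expressed in the resolvent we want. No auxiliary matrix has to be analyzed, and Lindeberg's condition controls the remainder directly. Real, complex and diagonal entries are covered by the same computation.

We then compare the expected resolvent with the tree generating function of $W_n$, at finite $n$ and far from the real axis. There stability takes one line, and no existence theory for the self-consistent equation is needed. Besides textbook analysis, the only result we quote is the bounded differences inequality.

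The individual devices have earlier sources. Resampling one coordinate comes from Stein's method \cite{Stein}, and Lemma \ref{resample} is a substitute for the Gaussian integration by parts explained in \cite{Erdos}. Bounding a remainder by the smaller of a quadratic and a cubic term is familiar from Lindeberg's proof of the central limit theorem, and was used for resolvents in \cite{Chatterjee}. Lemma \ref{conc} is the rank argument of \cite{GL,BCC}. The tree recursion \eqref{recursion} appears in \cite{EM,Zhu}, and \eqref{counting} is the counting lemma of \cite{LS}. We include the proofs of all of these. What we claim is the short route obtained by combining them.

Section \ref{pre} fixes notation and states the standard facts we use. Section \ref{wignertype} contains the theorems and their proofs.

\section{Preliminary}\label{pre}

\subsection{Random Matrix Theory}

The \emph{empirical spectral distribution} of an $n\times n$ Hermitian matrix $M$ is the measure $\frac1n\sum_i\delta_{\lambda_i}$, where $\lambda_1,\dots,\lambda_n$ are the eigenvalues. The \emph{Stieltjes transform} of a finite measure $\mu$ on $\mathbb R$ is
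\[
s_\mu(z)=\int\frac{d\mu(x)}{z-x},\qquad z\in\mathbb C^+=\{z:\im z>0\}.
\]
The inversion formula says that $-\frac1\pi\im s_\mu(x+\mathrm i\varepsilon)\,dx$ converges weakly to $\mu$ as $\varepsilon\downarrow0$.

The empirical spectral distribution of $M$ has Stieltjes transform $\frac1n\tr G$, where $G=(z-M)^{-1}$ is the \emph{resolvent}. If $G'$ is the resolvent of another Hermitian matrix $M'$ and $\|\cdot\|$ is the operator norm, then
\begin{equation}\label{resolvent}
\|G\|\le\frac1{\im z},\qquad G'-G=G(M'-M)G'.
\end{equation}

\begin{theorem}[Bounded differences inequality \cite{McDiarmid}]\label{mcd}
Let $F$ be a real measurable function of $n$ independent random vectors. If changing any one of the vectors changes $F$ by at most $c$, then for $t>0$,
\[
\mathbb P(|F-\E F|\ge t)\le2\exp\left(-\frac{2t^2}{nc^2}\right).
\]
\end{theorem}

\subsection{Graphon Theory}

A \emph{graphon} is an integrable Borel function $W:[0,1]^2\to\mathbb R$ with $W(x,y)=W(y,x)$. We write $(Wg)(x)=\int_0^1W(x,y)g(y)\,dy$, and $\|\cdot\|_1$ denotes the norm of $L^1[0,1]$.

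\begin{definition}
The \emph{cut norm} and \emph{cut metric} are
\[
\|W\|_\Box=\sup_{S,S'\subseteq[0,1]}\Big|\int_{S\times S'}W\Big|,\qquad
\delta_\Box(U,W)=\inf_\sigma\|U^\sigma-W\|_\Box.
\]
Here $S,S'$ are measurable, $\sigma$ is a measure-preserving bijection of $[0,1]$, and $U^\sigma(x,y)=U(\sigma(x),\sigma(y))$.
\end{definition}

A \emph{rooted planar tree} is a finite rooted tree in which the children of each vertex are ordered. Let $\T_k$ be the set of such trees with $k$ edges. Its size is the $k$-th Catalan number, so $|\T_k|\le4^k$.

\begin{definition}
Let $W$ be a bounded graphon and $T$ a tree with vertices $0,\dots,k$ and root $0$. The rooted and unrooted \emph{homomorphism densities} of $T$ in $W$ are
\[
t_{x_0}(T,W)=\int_{[0,1]^k}\prod_{uv\in E(T)}W(x_u,x_v)\,dx_1\cdots dx_k,\qquad t(T,W)=\int_0^1t_x(T,W)\,dx.
\]
Both equal $1$ when $k=0$. The \emph{tree series} of $W$ is
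\begin{equation}\label{series}
a_W(z,x)=\sum_{k=0}^\infty\frac1{z^{2k+1}}\sum_{T\in\T_k}t_x(T,W).
\end{equation}
It converges absolutely for $|z|>2\sup|W|^{1/2}$.
\end{definition}

\section{Main Results for General Wigner-type Matrices}\label{wignertype}

\subsection{Set-up and Main Results}

For each $n$, let $A_n=(a_{ij})$ be an $n\times n$ Hermitian random matrix for which the entries $a_{ij}$, $i\le j$, are independent. The matrices live on one probability space, with arbitrary dependence between different $n$. Following \cite{Zhu}, we call $A_n$ a \emph{general Wigner-type matrix} if
\begin{enumerate}
\item $\E a_{ij}=0$ and $s_{ij}:=\E|a_{ij}|^2\le C$, where $C>0$ does not depend on $n,i,j$;
\item Lindeberg's condition holds: for every $\eta>0$,
\begin{equation}\label{lind}
\Lambda_n(\eta):=\frac1{n^2}\sum_{i,j=1}^n\E\big[|a_{ij}|^2\mathbf 1(|a_{ij}|\ge\eta\sqrt n)\big]\longrightarrow0.
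\end{equation}
\end{enumerate}
Let $\mu_n$ be the empirical spectral distribution of $M_n=A_n/\sqrt n$. Partition $[0,1]$ into consecutive intervals $I_1,\dots,I_n$ of length $1/n$, and let $W_n$ be the graphon equal to $s_{ij}$ on $I_i\times I_j$. The next two statements are Theorems 3.2 and 3.4 of \cite{Zhu}.

\begin{theorem}\label{main}
Let $A_n$ be a general Wigner-type matrix.
\begin{enumerate}
\item Suppose that $t(T,W_n)$ converges for every finite tree $T$. Then, almost surely, $\mu_n$ converges weakly to a deterministic, compactly supported probability measure $\mu$ with moments
\begin{equation}\label{moments}
\int x^{2k}d\mu=\beta_{2k}:=\sum_{T\in\T_k}\lim_{n\to\infty}t(T,W_n),\qquad\int x^{2k+1}d\mu=0\qquad(k\ge0).
\end{equation}
\item Suppose that $\delta_\Box(W_n,W)\to0$ for a graphon $W$. Then $0\le W\le C$ almost everywhere, and the conclusion of (1) holds with $\beta_{2k}=\sum_{T\in\T_k}t(T,W)$.
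\end{enumerate}
\end{theorem}

In case (2) we modify $W$ on a null set so that $0\le W\le\|W\|_\infty$ everywhere.

\begin{theorem}\label{main2}
In the setting of Theorem \ref{main} (2), exactly one function $a(z,x)$ on $\mathbb C^+\times[0,1]$ is analytic in $z$, bounded and measurable in $x$, and satisfies
\begin{equation}\label{QVE}
a(z,x)^{-1}=z-\int_0^1W(x,y)a(z,y)\,dy,\qquad\im a(z,x)\le0.
\end{equation}
We have $s_\mu(z)=\int_0^1a(z,x)\,dx$ on $\mathbb C^+$, and $a(z,x)=a_W(z,x)$ when $|z|>2\|W\|_\infty^{1/2}$.
\end{theorem}

\begin{rmk}
The sign condition in \eqref{QVE} is implicit in \cite{Zhu}, where uniqueness is quoted from \cite{AEK}. It is needed: for $W\equiv1$, both roots of $a^{-1}=z-a$ are analytic on $\mathbb C^+$.
\end{rmk}

Dividing $A_n$ by $\sqrt C$ divides the graphons by $C$, divides both sides of the formula for the $2k$-th moment by $C^k$, and turns $a(z,x)$ into $\sqrt C\,a(\sqrt Cz,x)$. We may therefore assume that $C=1$.

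The idea of the proof is to take expectations on the diagonal of $zG=I+M_nG$. Lemmas \ref{resample} and \ref{conc} turn this identity into $zg\approx1+g\,W_ng$, where $g$ is the expected diagonal of $G$. Lemma \ref{tree} says that an approximate solution of this equation is close to the tree series.

\subsection{Proof of Theorem \ref{main}}

Fix $n$ and $z$ with $\im z\ge3$. Write $M=M_n=(m_{ij})$ and $G=(z-M)^{-1}$, so that $\|G\|\le1/3$ and $\E|m_{ij}|^2=s_{ij}/n\le1/n$. Put $\varphi(h)=\min(h^2,h^3)$ for $h\ge0$.

\begin{lemma}[Resampling]\label{resample}
For all $i,j$,
\[
\Big|\E[m_{ij}G_{ji}]-\frac{s_{ij}}n\E[G_{ii}G_{jj}]\Big|\le\frac1n\E|G_{ji}|^2+2\,\E\varphi(|m_{ij}|).
\]
\end{lemma}

\begin{proof}
Let $m=m_{ij}$, and let $m'$ be a copy of $m$ independent of $M$. Form $M'$ from $M$ by putting $m'$ at position $(i,j)$ and $\overline{m'}$ at position $(j,i)$. Let $G'$ be its resolvent and $\Delta=M'-M$. By \eqref{resolvent}, $G'=G+G\Delta G+R$ with $R=G\Delta(G'-G)$. Since $(m,M)$ and $(m',M')$ have the same law,
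\[
\E[mG_{ji}]=\E[m'G'_{ji}]=\E[m'G_{ji}]+\E[m'(G\Delta G)_{ji}]+\E[m'R_{ji}].
\]
The first term vanishes, because $m'$ is centered and independent of $M$. In the second,
\[
(G\Delta G)_{ji}=\overline{(m'-m)}\,G_{jj}G_{ii}+\mathbf 1_{i\ne j}\,(m'-m)\,G_{ji}^2 .
\]
Averaging over $m'$ with $M$ fixed gives
\[
\E[m'(G\Delta G)_{ji}]=\frac{s_{ij}}n\E[G_{ii}G_{jj}]+\mathbf 1_{i\ne j}\,\E[m^2]\,\E[G_{ji}^2],
\]
and $|\E[m^2]|\le1/n$. For the third term let $h=\max(|m|,|m'|)$. Then $\|\Delta\|=|m'-m|\le2h$, so \eqref{resolvent} gives $\|G\Delta\|\le h$ and $\|G'-G\|\le\min(1,h)$. Hence $|m'R_{ji}|\le\varphi(h)\le\varphi(|m|)+\varphi(|m'|)$.
\end{proof}

\begin{lemma}[Concentration]\label{conc}
Let $Y=\frac1n\sum_ju_jG_{jj}$ with deterministic $u_j\in[0,1]$. Then $\mathbb P(|Y-\E Y|\ge t)\le4e^{-nt^2/4}$ for $t>0$, and $\E|Y-\E Y|\le8/\sqrt n$.
\end{lemma}

\begin{proof}
The $n$ vectors $(m_{kl})_{l\ge k}$, $1\le k\le n$, are independent and determine $M$. Changing one of them alters only one row and one column of $M$. By \eqref{resolvent}, the change in $G$ then has rank at most $2$ and norm at most $1$, so $Y=\frac1n\tr(\operatorname{diag}(u)G)$ changes by at most $2/n$. Apply Theorem \ref{mcd} to the real and imaginary parts of $Y$ at level $t/\sqrt2$. The second bound follows by integrating over $t$.
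\end{proof}

\begin{lemma}[Trees]\label{tree}
Let $W$ be a graphon with $0\le W\le1$, and let $a=a_W(z,\cdot)$. Then
\begin{equation}\label{recursion}
za=1+a\,Wa,
\end{equation}
and every measurable $g:[0,1]\to\mathbb C$ with $|g|\le1$ satisfies $\|g-a\|_1\le\|zg-1-g\,Wg\|_1$.
\end{lemma}

\begin{proof}
The series \eqref{series} converges absolutely, and $|a|\le\sum_k4^k3^{-2k-1}<1$. If a rooted planar tree $T$ has at least one edge, delete the edge from the root to its first child. This leaves a tree $T'$ at the root and a tree $T''$ at the child, with
\[
t_x(T,W)=t_x(T',W)\int_0^1W(x,y)\,t_y(T'',W)\,dy.
\]
Every ordered pair $(T',T'')$ arises exactly once. Multiplying by $z^{-2|E(T)|}$ and summing gives \eqref{recursion}. Now put $r=zg-1-g\,Wg$ and subtract \eqref{recursion}:
\[
z(g-a)=r+(g-a)\,Wa+g\,W(g-a).
\]
It follows that $3\|g-a\|_1\le\|r\|_1+2\|g-a\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
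(1) Let $g$ be the step function equal to $g_i=\E G_{ii}$ on $I_i$, and let $Y_i=\frac1n\sum_js_{ij}G_{jj}$. Then $W_ng=\E Y_i$ on $I_i$. We have $zG_{ii}=1+\sum_jm_{ij}G_{ji}$ and $\sum_j|G_{ji}|^2\le\|G\|^2\le1$, so summing Lemma \ref{resample} over $j$ gives
\[
\big|zg_i-1-\E[G_{ii}Y_i]\big|\le\frac1n+2\sum_j\E\varphi(|m_{ij}|).
\]
By Lemma \ref{conc}, replacing $\E[G_{ii}Y_i]$ with $g_i\,\E Y_i$ costs at most $8/\sqrt n$. Also $\varphi(h)\le\eta h^2+h^2\mathbf 1(h\ge\eta)$ for every $\eta>0$. Averaging over $i$ and applying Lemma \ref{tree} to $W_n$, we obtain
\begin{equation}\label{key}
\Big|\frac1n\E\tr G-\sum_{k=0}^\infty\frac1{z^{2k+1}}\sum_{T\in\T_k}t(T,W_n)\Big|
\le\|g-a_{W_n}(z,\cdot)\|_1\le\frac9{\sqrt n}+2\eta+2\Lambda_n(\eta).
\end{equation}
Let $n\to\infty$ and then $\eta\to0$. The sums over $\T_k$ are at most $4^k$, so \eqref{lind} and dominated convergence give
\[
\E s_{\mu_n}(z)\longrightarrow f(z):=\sum_{k=0}^\infty\frac{\beta_{2k}}{z^{2k+1}},
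\]
where $f$ is analytic for $|z|>2$. By Lemma \ref{conc} with all $u_j=1$ and the Borel--Cantelli lemma, almost surely $s_{\mu_n}(z)\to f(z)$ for every $z\in\mathbb Q+\mathrm i\mathbb Q$ with $\im z\ge3$.

Fix an outcome for which this holds. By Helly's theorem, every subsequence of $(\mu_n)$ has a further subsequence converging vaguely to a measure $\mu$ of mass at most $1$. Since $x\mapsto(z-x)^{-1}$ vanishes at infinity, $s_\mu=f$ at the points just listed, and hence on $\{z\in\mathbb C^+:|z|>2\}$ by the identity theorem. The function $f$ is analytic and real on $\mathbb R\setminus[-2,2]$, so the inversion formula shows that $\mu$ is supported on $[-2,2]$. Expanding $s_\mu$ in powers of $1/z$ and comparing with $f$ gives \eqref{moments}. In particular $\mu$ has mass $\beta_0=1$, so the convergence is weak. A measure on $[-2,2]$ is determined by its moments, by the Weierstrass approximation theorem. Thus $\mu$ depends on neither the subsequence nor the outcome, which proves (1).

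(2) Choose $U_n=W_n^{\sigma_n}$ with $\|U_n-W\|_\Box\to0$, and note that $t(T,U_n)=t(T,W_n)$. The average of $W$ over any rectangle is a limit of averages of $U_n$, so it lies in $[0,1]$. By Lebesgue's differentiation theorem, $0\le W\le1$ almost everywhere.

In the integral defining $t(T,U_n)$, replace $U_n$ by $W$ one edge at a time. When all variables except the two on the current edge are fixed, the change has the form
\[
\iint(U_n-W)(x,y)\,p(x)q(y)\,dx\,dy,\qquad0\le p,q\le1.
\]
Writing $p=\int_0^1\mathbf 1(p>t)\,dt$, and likewise for $q$, bounds its modulus by $\|U_n-W\|_\Box$. Therefore
\begin{equation}\label{counting}
|t(T,W_n)-t(T,W)|\le|E(T)|\,\|U_n-W\|_\Box\longrightarrow0,
\end{equation}
and (1) applies.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

It remains to continue the tree series to all of $\mathbb C^+$. We use the standard fixed point iteration; compare \cite{HRS,AEK}.

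\begin{proof}
For $z\in\mathbb C^+$ and bounded measurable $b$ with $\im b\le0$, put $\Phi_z(b)=(z-Wb)^{-1}$. Since $\im(z-Wb)\ge\im z$, we have $\im\Phi_z(b)\le0$ and $|\Phi_z(b)|\le1/\im z$. Moreover,
\[
\Phi_z(b)-\Phi_z(b')=\Phi_z(b)\,\Phi_z(b')\,W(b-b'),
\]
so $\Phi_z$ is a contraction in the supremum norm when $\im z>1$.

For each $x$, the iterates $\Phi_z^k(0)(x)$ are analytic in $z\in\mathbb C^+$, are bounded by $1/\im z$, and converge when $\im z>1$. By Vitali's theorem they converge on all of $\mathbb C^+$ to an analytic function $a(z,x)$, which satisfies \eqref{QVE} by dominated convergence. Two solutions agree for $\im z>1$ by the contraction property, and then on $\mathbb C^+$ by the identity theorem.

Let $\im z\ge3$. Lemma \ref{tree} with $g=a(z,\cdot)$ gives $a=a_W$ for almost every $x$. Hence $Wa=Wa_W$ for every $x$, and \eqref{QVE} and \eqref{recursion} give $a=a_W$ for every $x$. By Theorem \ref{main} (2), $s_\mu(z)=\int_0^1a_W(z,x)\,dx=\int_0^1a(z,x)\,dx$. The identity theorem extends $s_\mu=\int_0^1a\,dx$ to $\mathbb C^+$, and extends $a=a_W$ to $\{z\in\mathbb C^+:|z|>2\|W\|_\infty^{1/2}\}$.
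\end{proof}

\begin{thebibliography}{99}

\bibitem{AEK} O. Ajanki, L. Erd\H{o}s and T. Kr\"uger, Quadratic vector equations on complex upper half-plane, \emph{Mem. Amer. Math. Soc.} 261 (2019), no. 1261.

\bibitem{BS} Z. Bai and J. W. Silverstein, \emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd ed., Springer, 2010.

\bibitem{BCC} C. Bordenave, P. Caputo and D. Chafa\"{\i}, Spectrum of non-Hermitian heavy tailed random matrices, \emph{Comm. Math. Phys.} 307 (2011), 513--560.

\bibitem{Chatterjee} S. Chatterjee, A simple invariance theorem, arXiv:math/0508213.

\bibitem{CL} D. Cheliotis and M. Louvaris, The limit of the operator norm for random matrices with a variance profile, arXiv:2404.13795.

\bibitem{Chin} W. Chin, An exposition on Wigner's semicircular law, arXiv:1907.12170.

\bibitem{Erdos} L. Erd\H{o}s, The matrix Dyson equation and its applications for random matrices, arXiv:1903.10060.

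\bibitem{EM} L. Erd\H{o}s and P. M\"uhlbacher, Bounds on the norm of Wigner-type random matrices, arXiv:1802.05175.

\bibitem{Girko94} V. L. Girko, Canonical spectral equation, \emph{Teor. Veroyatnost. i Primenen.} 39 (1994), 812--820.

\bibitem{Girko01} V. L. Girko, \emph{Theory of Stochastic Canonical Equations}, Vol. I, Kluwer, 2001.

\bibitem{GNT} F. G\"otze, A. Naumov and A. Tikhomirov, Semicircle law for a class of random matrices with dependent entries, arXiv:1211.0389.

\bibitem{GL} A. Guntuboyina and H. Leeb, Concentration of the spectral measure of large Wishart matrices with dependent entries, \emph{Electron. Commun. Probab.} 14 (2009), 334--342.

\bibitem{HRS} J. W. Helton, R. Rashidi Far and R. Speicher, Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints, \emph{Int. Math. Res. Not.} (2007), rnm086.

\bibitem{KKP} A. M. Khorunzhy, B. A. Khoruzhenko and L. A. Pastur, Asymptotic properties of large random matrices with independent entries, \emph{J. Math. Phys.} 37 (1996), 5033--5060.

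\bibitem{LS} L. Lov\'asz and B. Szegedy, Limits of dense graph sequences, \emph{J. Combin. Theory Ser. B} 96 (2006), 933--957.

\bibitem{McDiarmid} C. McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics, 1989}, Cambridge Univ. Press, 1989, 148--188.

\bibitem{MR} S. J. Miller and A. Rysmakhanov, Spectral properties of dense Barab\'asi--Albert graphs, arXiv:2606.20816.

\bibitem{Pastur} L. A. Pastur, Spectra of random self-adjoint operators, \emph{Russian Math. Surveys} 28 (1973), 1--67.

\bibitem{Stein} C. Stein, \emph{Approximate Computation of Expectations}, Institute of Mathematical Statistics, 1986.

\bibitem{Wigner} E. P. Wigner, Characteristic vectors of bordered matrices with infinite dimensions, \emph{Ann. of Math.} 62 (1955), 548--564.

\bibitem{Zhu} Y. Zhu, A graphon approach to limiting spectral distributions of Wigner-type matrices, \emph{Random Structures Algorithms} 56 (2020), 251--279; arXiv:1806.11246.

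\end{thebibliography}

\end{document}
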